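\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm,a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{Rem}[theo]{Remark}

\title[Functions preserving free infinite divisibility]{Powers, polynomials and functions preserving free infinite divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all differentiable functions $f$ such that $f(X)$ is freely infinitely divisible whenever $X$ is free regular. In particular $X^p$ is free regular for every $p\ge1$, which is the free analogue of Bondesson's conjecture. We also show that all positive integer powers of symmetric freely infinitely divisible variables, and all self-adjoint multilinear polynomials in free variables of this kind, are freely infinitely divisible. The main tool is a degree count on a Riemann surface which continues the Cauchy transform. Examples show that in higher degree, preservation of free infinite divisibility depends on inequalities between the coefficients.
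\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlinear operations which take freely infinitely divisible (FID) random variables to FID random variables. Arizmendi, Hasebe and Sakuma \cite{AHS} proved that the free commutator is such an operation and asked for other polynomials with this property. Quadratic forms were classified in \cite{EL}. Ejsmont, Lehner, Popa and Szpojankowski \cite{ELPS} completed the picture in degree two, where the answer is given by the self-adjoint Lie polynomials. They also showed that Lie polynomials of degree three can fail.

In higher degree the first question is what happens when a single variable is raised to a power or inserted into a polynomial. On the whole FID class even the square fails \cite{Eis}. The known preserving polynomials, however, lead to two smaller classes. Sums of commutators are \emph{symmetric}. Free sums of their squares are \emph{free regular}, that is, they are marginals of positive free L\'evy processes.

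To our knowledge, the only general result on powers in these classes is that the square of a symmetric FID variable is free regular \cite{AHS}. Hasebe \cite{Has} took up the problem by analogy with Bondesson's conjecture \cite{Bon} that powers $p\ge1$ preserve generalized gamma convolutions. He treated semicircular, free Poisson and some other explicit laws; see also \cite{MU}. Free regularity of the powers was left open there even for general free Poisson laws. Proofs of the classical conjecture have recently been announced \cite{Sjo,WY}, and we do not use them.

We prove the free analogue of Bondesson's conjecture as part of a complete classification. Let $f$ be a nonconstant continuous function on $[0,\infty)$, differentiable on $(0,\infty)$, with $f(0)=0$. Then $f$ preserves free regularity if and only if $h(x)=xf'(x)$ is an increasing bijection of $(0,\infty)$ and
\begin{equation}\label{eq:main}
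 h^{-1}\quad\text{and}\quad f\circ h^{-1}\quad\text{are both operator monotone.}
\end{equation}
Up to a sign and an additive constant, no other nonconstant differentiable function maps the free regular laws, or even the shifted free Poisson laws, into the FID class. For example, $x^p$ with $p\ge1$ and $e^x-1$ satisfy \eqref{eq:main}, whereas $x+x^3$ does not.

For symmetric FID variables we prove that $|X|^p$ and $\sgn(X)|X|^p$ are FID for all $p\ge2$, so that every $X^n$ is FID. The signed powers with $1<p<2$ fail already for the semicircle law, as conjectured in \cite[Section~4]{Has}.

These results give preserving non-commutative polynomials of arbitrarily high degree, among them all powers of sums of commutators. They also decide which polynomials in
\begin{equation}\label{eq:Q}
 Q_N=-\sum_{j=1}^N[X_j,Y_j]^2
\end{equation}
preserve free infinite divisibility for all $N$. For $Q_N+aQ_N^2+bQ_N^3$ the condition is $a\ge0$ and $0\le 9b\le4a^2$. We do not classify all polynomials in several variables.

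The positive results in one variable rest on continuing the Cauchy transform through the support, an idea used for explicit densities in \cite{BBLS,Has}. Here no density is available. Instead we build the second sheet from the $R$-transform of $X$, and show that the continued transform covers the upper half-plane exactly once. For the converse we test $f$ on free Poisson laws of very small and very large rate.

The text is arranged in the following way.

Section~\ref{sec:prelim} collects the background and describes the functions satisfying \eqref{eq:main}.

Section~\ref{sec:sheet} constructs the second sheet and proves that \eqref{eq:main} is sufficient. Section~\ref{sec:sym} adapts the construction to symmetric variables. Section~\ref{sec:model} combines the result with an operator model, in order to treat multilinear polynomials.

Section~\ref{sec:char} contains the main result, Theorem~\ref{thm:main}, followed by its application to \eqref{eq:Q} and by examples.

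\section{Preliminaries}\label{sec:prelim}

\subsection{Cauchy Transforms, Free Cumulants and Free Regularity}

We write $\C^\pm$ for the open upper and lower half-planes. A \emph{Pick function} is a holomorphic map $\C^+\to\C^+\cup\R$. If it continues analytically across all of $\R$ with real values, then it is affine.

Random variables are self-adjoint, and $f(X)$ has law $f_*\mu$ if $X$ has law $\mu$. They may be unbounded, except when they are inserted into a polynomial in several variables.

For a compactly supported law $\mu$ with free cumulants $\kappa_n$ put
\[
 G_\mu(z)=\int\frac{d\mu(x)}{z-x},\qquad
 R_\mu(\theta)=\sum_{n\ge0}\kappa_{n+1}\theta^n,\qquad
 K_\mu(\theta)=\frac1\theta+R_\mu(\theta).
\]
Thus $K_\mu$ inverts $G_\mu$ near infinity. The law $\mu$ is FID if and only if $R_\mu$ extends to a Pick function, or equivalently, if its cumulants are conditionally positive definite; see \cite{BV} and \cite[Lecture~13]{NS}. In this case
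\begin{equation}\label{eq:LK}
 R_\mu(\theta)=\kappa_1+\int\frac{\theta}{1-t\theta}\,d\sigma(t),
\end{equation}
where $\sigma$ is a compactly supported positive measure of mass $\kappa_2$. The \emph{free Poisson law} of rate $\lambda>0$ and jump $t>0$ has cumulants $\kappa_n=\lambda t^n$.

An FID law is \emph{free regular} if all its free convolution powers are carried by $[0,\infty)$. For compactly supported laws this means that
\[
 R_\mu(\theta)=\int\frac{d\sigma_1(t)}{1-t\theta}
\]
with a positive measure $\sigma_1$ on $[0,\infty)$ \cite{AHS}. In particular,
\begin{equation}\label{eq:FR}
 \text{$\mu$ is free regular if $R_\mu(\theta)$ and $\theta K_\mu(\theta)$ are Pick functions.}
\end{equation}
Indeed, the second condition yields such a representation with $\sigma_1\ge0$ on $\R$, and the first gives $t\,d\sigma_1=d\sigma\ge0$.

The FID laws and the free regular laws form weakly closed classes \cite{BV,AHS}. By discretizing the free L\'evy--Khintchine representation, every free regular law is a weak limit of laws with
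\begin{equation}\label{eq:Kreg}
 K_\mu(\theta)=\frac1\theta+c+\sum_{j=1}^n\frac{\lambda_j}{s_j-\theta},\qquad c,\lambda_j,s_j>0 .
\end{equation}
These have compact support in $[c,\infty)$. Likewise every symmetric FID law is a weak limit of laws with
\begin{equation}\label{eq:Ksym}
 K_\mu(\theta)=\frac1\theta+c\theta+\sum_{j=1}^n\frac{\lambda_j\theta}{s_j^2-\theta^2},\qquad c,\lambda_j,s_j>0 .
\end{equation}

\subsection{Operator monotone and admissible functions}

We use the following facts from \cite[Chapters 6, 7 and 12]{SSV}. A function $g:(0,\infty)\to[0,\infty)$ is operator monotone if and only if it extends holomorphically to $\C\setminus(-\infty,0]$ as a Pick function. Equivalently,
\begin{equation}\label{eq:CBF}
 g(u)=\alpha_0+\alpha u+\int_{(0,\infty)}\frac{ut}{u+t}\,d\rho(t),\qquad \alpha_0,\alpha,\rho\ge0 .
\end{equation}
This class is closed under pointwise limits. A function $r$ is a \emph{Stieltjes function} if $ur(u)$ has the form \eqref{eq:CBF}. Equivalently, $r$ is holomorphic on $\C\setminus(-\infty,0]$, nonnegative on $(0,\infty)$, and $-r$ is a Pick function.

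If $g$ is not constant, then \eqref{eq:CBF} gives $g'>0$ on $(0,\infty)$, as well as:
\begin{enumerate}
\item[(M1)] $0<\arg g(u)\le\arg u$ for $u\in\C^+$;
\item[(M2)] $|g(u)|/g(|u|)$ is bounded away from $0$ and $\infty$ in each sector $0\le\arg u\le\pi-\delta$;
\item[(M3)] $g$ is injective on the half-plane $\re u>0$.
\end{enumerate}
For (M3), note that all terms in the representation of $(g(u)-g(v))/(u-v)$ lie in one sector of opening less than $\pi$.

\begin{defi}
Let $f:[0,\infty)\to[0,\infty)$ be continuous, differentiable on $(0,\infty)$, and let $f(0)=0$. We call $f$ \emph{admissible} if $h(x)=xf'(x)$ is an increasing bijection of $(0,\infty)$ and both
\[
 k=h^{-1}\qquad\text{and}\qquad \ell=f\circ k
\]
are operator monotone.
\end{defi}

The letters $h,k,\ell$ keep this meaning throughout. Since $f'(k(u))=u/k(u)$, we have
\begin{equation}\label{eq:kl}
 \ell'(u)=\frac{uk'(u)}{k(u)} .
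\end{equation}
For $p\ge1$ the function $x^p$ is admissible, with $k(u)=(u/p)^{1/p}$ and $\ell(u)=u/p$. The next proposition lists all admissible functions; it is not needed in the proofs.

\begin{prop}
The admissible functions are exactly those given by $f(k(u))=\ell(u)$ with
\[
 \ell(u)=u^2\int_0^\infty\frac{\varphi(t)}{(u+t)^2}\,dt,\qquad
 k(u)=C\exp\int_1^u\frac{\ell'(v)}{v}\,dv .
\]
Here $C>0$, the function $\varphi:(0,\infty)\to[0,1]$ is nonincreasing, $t\varphi(t)$ is nondecreasing, and $\int_1^\infty\varphi(t)\,dt/t=\infty$.
\end{prop}

\begin{proof}
A positive function $k$ is operator monotone if and only if $k'(u)/k(u)=\int_0^\infty\xi(t)(u+t)^{-2}dt$ with $0\le\xi\le1$ \cite[Theorem~6.10]{SSV}. Put $\varphi(t)=t^{-1}\int_0^t\xi$. Then \eqref{eq:kl} and integration by parts give the formula for $\ell$.

Representation \eqref{eq:CBF} with $\alpha_0=0$ is the same formula with $\alpha+\rho((t,\infty))$ in place of $\varphi(t)$. By uniqueness of Stieltjes transforms, $\ell$ is therefore operator monotone exactly when $\varphi$ is nonincreasing. For such $\varphi\ge0$, the bounds on $\xi$ say that $\varphi\le1$ and that $t\varphi(t)$ is nondecreasing. The divergence of the integral means that $k(\infty)=\infty$. Finally $k(0+)=0$ holds automatically, since $\ell'(0+)>0$.
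\end{proof}

\subsection{Lemmata}

The first two lemmas belong to the standard regularity theory of FID laws (compare \cite{BB}). We prove them in the form we need.

\begin{lemm}\label{lem:inv}
Let $\mu$ be FID with compact support.
\begin{enumerate}
\item[(a)] For $z\in\C^-$, the only solution $\theta\in\C^+$ of $K_\mu(\theta)=z$ is $G_\mu(z)$.
\item[(b)] If $\theta_0\in\C^+$ and $x_0=K_\mu(\theta_0)$ is real, then $G_\mu$ continues analytically from $\C^-$ across $x_0$, with value $\theta_0$ there. Hence $\mu$ has a positive analytic density near $x_0$.
\end{enumerate}
\end{lemm}

\begin{proof}
By analytic continuation, $G_\mu(z)$ is a solution. For any solution, $-1/\theta$ is a fixed point of the self-map $\omega\mapsto R_\mu(-1/\omega)-z$ of $\C^+$. This map is not the identity, so it has at most one fixed point. This proves (a).

In (b) we have $K_\mu'(\theta_0)\ne0$, since otherwise points of $\C^-$ near $x_0$ would have two preimages. The local inverse of $K_\mu$ is the required continuation.
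\end{proof}

\begin{lemm}\label{lem:reg}
Let $\mu$ be FID with compact support, mean $\kappa_1$ and variance $\kappa_2$.
\begin{enumerate}
\item[(a)] If $y$ is an atom of $\mu$, then $(y-\kappa_1)^2\le\kappa_2\,(1-\mu(\{y\}))$.
\item[(b)] If $(y-\kappa_1)^2>\kappa_2$ and $\mu$ has a positive continuous density near $y$, then this density is analytic at $y$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $z=y-i\varepsilon$ and $\theta=G_\mu(z)$. By \eqref{eq:LK} and the Cauchy--Schwarz inequality,
\[
 \Bigl|z-\frac1\theta-\kappa_1\Bigr|^2
 \le\kappa_2\int\Bigl|\frac{\theta}{1-t\theta}\Bigr|^2d\sigma(t)
 =\kappa_2\Bigl(1-\frac{\varepsilon|\theta|^2}{\im\theta}\Bigr).
\]
The equality is the imaginary part of $K_\mu(\theta)=z$. Let $\varepsilon\to0$. In (a) we have $\theta\sim i\mu(\{y\})/\varepsilon$, which gives the claim. In (b) the inequality keeps $\theta$ bounded, while $\im\theta$ has a positive limit. Lemma~\ref{lem:inv}(b) applies to any limit point of $\theta$.
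\end{proof}

The third lemma is a special case of the theory of separately analytic functions \cite{Sic}.

\begin{lemm}\label{lem:sep}
Let $W_s$ be Pick functions, indexed by real $s$ near $s_0$. If $(s,\eta)\mapsto W_s(\eta)$ extends holomorphically to a neighbourhood of $(s_0,\eta_0)$ in $\C^2$ for one $\eta_0\in\C^+$, then it does so for every $\eta_0\in\C^+$.
\end{lemm}

\begin{proof}
Expand $W_s=\sum_n a_n(s)\zeta^n$ in the variable $\zeta=(\eta-\eta_0)/(\eta-\bar\eta_0)$. On some closed disc centred at $s_0$ the coefficients are holomorphic and satisfy $|a_n|\le ML^n$, with $L\ge1$. On the real diameter, Carath\'eodory's inequality gives $|a_n|\le2\im a_0\le2M$ for $n\ge1$.

The two constants theorem in each half-disc yields $|a_n(s)|\le2ML^{n\omega(s)}$, where $\omega(s)$ is the harmonic measure of the semicircle. Since $\omega(s)\to0$ as $s\to s_0$, the series converges uniformly near $(s_0,\zeta)$ whenever $|\zeta|<1$.
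\end{proof}

\section{A second sheet for the Cauchy transform}\label{sec:sheet}

\subsection{General criterion}

\begin{defi}
A \emph{continuation} of a compactly supported law $\nu$ is a Riemann surface $S$, not necessarily connected, with two holomorphic functions $w$ and $\eta$ such that:
\begin{enumerate}
\item[1.] $S$ contains $\C^-$ as an open subset, on which $w$ is the identity and $\eta=G_\nu$;
\item[2.] $\im w\ge0$ on $S\setminus\C^-$, and $w$ is not constant on any component of $S$.
\end{enumerate}
We call $\C^-$ the \emph{first sheet} and its complement the \emph{second sheet}. A sequence in $S$ \emph{escapes} if it has no convergent subsequence. The values of $w,\eta,\dots$ along a sequence are denoted by $w_n,\eta_n,\dots$
\end{defi}

\begin{lemm}\label{lem:crit}
Suppose that a continuation of $\nu$ has the following properties.
\begin{enumerate}
\item[(C1)] There is no escaping sequence for which $\eta_n$ converges to a point of $\C^+$.
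\item[(C2)] For all large $T$, the equation $\eta=iT$ has at most one solution in $S$.
\end{enumerate}
Then $\eta$ maps $S_+=\{\im\eta>0\}$ biholomorphically onto $\C^+$, the law $\nu$ is FID, and $K_\nu=w\circ\eta^{-1}$.
\end{lemm}

\begin{proof}
By (C1) the map $\eta:S_+\to\C^+$ is proper. No component of $S_+$ is compact, because $w$ is not constant on it. Hence each component is a finite branched covering of $\C^+$. By (C2) there is only one component, and it has degree one.

Near $0$ the function $w\circ\eta^{-1}$ agrees with $K_\nu$. It remains to check that $\im(w-1/\eta)\ge0$ on $S_+$. On the first sheet this is the standard inequality $\im(1/G_\nu(w))\le\im w$. On the second sheet both $w$ and $-1/\eta$ have nonnegative imaginary part.
\end{proof}

\subsection{Case of free regular variables}

In this subsection $f$ is admissible, $\mu$ is given by \eqref{eq:Kreg}, $K=K_\mu$ and $\nu=f_*\mu$. Note that $\theta K(\theta)$ is a nonconstant Pick function.

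\begin{lemm}\label{lem:rem}
There is a Stieltjes function $r$ such that
\[
 G_\nu(\ell(u))=\frac{k(u)}u\,G_\mu(k(u))+r(u),\qquad u\notin\R .
\]
\end{lemm}

\begin{proof}
Fix $v>0$. By \eqref{eq:kl} we may put $a=1/\ell'(v)=k(v)/(vk'(v))$. The functions
\[
 g_1(u)=\frac1{\ell(u)-\ell(v)}-\frac a{u-v},\qquad
 g_2(u)=\frac{au}{u-v}-\frac{k(u)}{k(u)-k(v)}
\]
then have no pole at $v$, so they are holomorphic on $\C\setminus(-\infty,0]$.

Up to real constants, $-g_1$ and $g_2$ arise from the Pick functions $-1/(\ell-\ell(v))$ and $-k(v)/(k-k(v))$ by removing the atom at $v$ from the Nevanlinna measure. Hence they are Pick functions, and they are nondecreasing on $(0,\infty)$. Since $g_1(\infty)\ge0$ and $g_2(0+)=0$, both $g_1$ and $g_2$ are nonnegative there. Therefore
\[
 g_1(u)+\frac{g_2(u)}u=\frac1{\ell(u)-\ell(v)}-\frac{k(u)}{u}\,\frac1{k(u)-k(v)}
\]
is a Stieltjes function. Put $v=h(x)$ and integrate with respect to $d\mu(x)$.
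\end{proof}

Consider the curve
\[
 \Sigma=\bigl\{(\theta,u):\ \theta\in\C^+,\ u\ne0,\ -\tfrac\pi2<\arg u<\pi,\ K(\theta)=k(u)\bigr\}.
\]
It is smooth unless $K$ and $k$ have a common critical value. For fixed $\lambda_j,s_j$ this happens for at most countably many $c$, and we exclude these values. On $\Sigma$ define
\[
 w=\ell(u),\qquad \eta=\frac{\theta k(u)}u+r(u).
\]

By Lemma~\ref{lem:inv}, the part of $\Sigma$ where $\im u<0$ is the graph $\theta=G_\mu(k(u))$. On this part $\eta=G_\nu(w)$ by Lemma~\ref{lem:rem}, and $w$ is injective by (M3). We use $w$ to glue this part to its image in $\C^-$. The resulting surface $S=\C^-\cup\Sigma$ is Hausdorff, because $w$ separates points on different sheets. Thus it is a continuation of $\nu$.

At a point of the second sheet we have $0\le\arg u<\pi$ and
\[
 u\eta=\theta k(u)+ur(u).
\]
The first summand equals $\theta K(\theta)$, so it lies in $\C^+$. By (M1) its argument is at most $\arg\theta+\arg u$. The second summand is zero or has argument in $[0,\arg u]$. Hence, if $\eta\in\C^+$, then
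\begin{equation}\label{eq:args}
 \arg u+\arg\eta<\pi\qquad\text{and}\qquad\arg\eta\le\arg\theta .
\end{equation}

\begin{lemm}\label{lem:esc}
Suppose that an escaping sequence satisfies $\im\eta_n\ge\delta$ and $\arg\eta_n\ge\delta$ for some $\delta>0$. Then it eventually lies in $\Sigma$, and $\theta_n\to\infty$, $u_n\to h(c)$.
\end{lemm}

\begin{proof}
It suffices to prove this for a subsequence, and we pass to subsequences freely. We first show that we may assume that the sequence lies in $\Sigma$ and that
\begin{equation}\label{eq:ustar}
 u_n\to u_*\in\C^+\cup(0,\infty).
\end{equation}

Suppose that the sequence lies on the first sheet. Since it escapes and $\im\eta_n\ge\delta$, the points $w_n$ tend to a point of the support of $\nu$. This point is $\ell(u_*)$ for some $u_*>0$, and \eqref{eq:ustar} follows by inverting $\ell$ locally.

Suppose that it lies on the second sheet, so that $\im K(\theta_n)\ge0$, and let $\theta_n\to\theta_*$ in the Riemann sphere. By \eqref{eq:args} we have $\theta_*\notin(0,\infty)$. Also $\theta_*\ne0$, since $K$ maps the points of $\C^+$ near $0$ into $\C^-$. Thus $K(\theta_*)$ is finite.

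The Pick function $\theta K(\theta)$ has only real zeros, and its derivative is positive at them. So $K(\theta_*)=0$ would force $\theta_*<0$ and $K'(\theta_*)<0$, and again $K(\theta_n)\in\C^-$. Hence $k(u_n)$ has a finite nonzero limit. Since $\arg u_n\le\pi-\delta$ by \eqref{eq:args}, property (M2) gives \eqref{eq:ustar}.

In both cases let $\theta_n\to\theta_*$. As the sequence escapes, $\theta_*\notin\C^+$. If $\theta_*$ were real, then $k(u_*)=K(\theta_*)$ would be real, so that $u_*>0$ and $\lim\eta_n$ would be real. Therefore $\theta_*=\infty$ and $k(u_*)=c$.
\end{proof}

\begin{theo}\label{thm:suff}
If $f$ is admissible and $X$ is free regular, then $f(X)$ is free regular. In particular, $X^p$ is free regular for every $p\ge1$.
\end{theo}

\begin{proof}
Since $f$ is continuous, it suffices by weak approximation to treat the laws $\mu$ considered above. Near $(\theta,u)=(\infty,h(c))$ the equation $K(\theta)=k(u)$ determines $u$ as a holomorphic function of $1/\theta$, and
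\[
 \eta=\frac{\theta}{f'(c)}+O(1).
\]
So $\eta$ has a simple pole at this point and is injective near it.

By Lemma~\ref{lem:esc}, an escaping sequence as in (C1) would satisfy $\eta_n\to\infty$. This proves (C1). Solutions of $\eta=iT_n$ with $T_n\to\infty$ form an escaping sequence, so they eventually lie in the region of injectivity. This proves (C2). Hence $\nu$ is FID.

Finally, $\im(\eta w)\ge0$ on $S_+$. On the first sheet this holds because $\nu$ is carried by $(0,\infty)$. On the second sheet it follows from \eqref{eq:args} and $0\le\arg w\le\arg u$. Thus $\eta K_\nu(\eta)$ is a Pick function, and \eqref{eq:FR} applies.
\end{proof}

\section{Powers of symmetric variables}\label{sec:sym}

Let $p>1$, let $X$ have a symmetric compactly supported law $\mu$, and let $\nu$ be the law of $\sgn(X)|X|^p$. The function
\[
 \psi(t)=\frac1{1-t^{2p}}-\frac1{p(1-t^2)}
\]
is holomorphic in the sector $|\arg t|<\pi/p$, since the pole at $1$ cancels. It is bounded near $0$ and is $O(|t|^{-2})$ at infinity. By convexity of $x^p$ it is positive on $(0,\infty)$. In the same sector put
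\[
 r(z)=z^{-p}\int\psi(|x|/z)\,d\mu(x).
\]
By symmetry, for nonreal $z$ in this sector,
\begin{equation}\label{eq:Gsym}
 G_\nu(z^p)=\frac{G_\mu(z)}{pz^{p-1}}+r(z).
\end{equation}
Accordingly we shall use the following functions of $\theta$:
\begin{equation}\label{eq:etasym}
 z=K_\mu(\theta),\qquad w=z^p,\qquad \eta=\frac{\theta}{pz^{p-1}}+r(z).
\end{equation}

\begin{theo}\label{thm:sym}
Let $X$ be symmetric and FID, and let $p\ge2$. Then $|X|^p$ is free regular and $\sgn(X)|X|^p$ is FID. In particular, $X^n$ is FID for every positive integer $n$.
\end{theo}

\begin{proof}
Since $X^2$ is free regular \cite{AHS}, the first claim follows from Theorem~\ref{thm:suff}. For the second we may assume, by weak approximation, that $p>2$ and that $K=K_\mu$ is given by \eqref{eq:Ksym}.

\medskip\noindent\textbf{Behaviour at the origin.}
There is $y_0>0$ with $K(iy_0)=0$. By Lemma~\ref{lem:inv}, $G_\mu(z)\to iy_0$ as $z\to0$ in $\C^-$. Moreover $\mu$ has a density $\varrho$ near $0$, which is holomorphic for $|x|\le\varepsilon$ and satisfies $\varrho(0)>0$. As $z\to0$,
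\[
 z^{p-1}r(z)=\frac2z\int_0^\varepsilon\psi(x/z)\varrho(x)\,dx+O(z)
 =2\int_0^{\varepsilon/|z|}\psi(t)\varrho(zt)\,dt+O(z).
\]
Here we have rotated the path of integration onto the ray through $z$; the connecting arc contributes $O(z)$. Consequently, uniformly for $|\arg z|<\pi/p$,
\begin{equation}\label{eq:beta}
 z^{p-1}r(z)\to\beta=2\varrho(0)\int_0^\infty\psi(t)\,dt>0 .
\end{equation}

\medskip\noindent\textbf{The surface.}
Let $D$ be the open first quadrant. Then $\theta K(\theta)\in\C^+$ for $\theta\in D$. Since $K$ preserves the imaginary axis, $\re G_\mu$ does not vanish in the open fourth quadrant, and so $G_\mu$ maps that quadrant into $D$. Put
\[
 \Sigma=\bigl\{\theta\in D:\ -\tfrac{\pi}{2p}<\arg K(\theta)<\tfrac\pi p\bigr\},
\]
equipped with the functions \eqref{eq:etasym}.

By Lemma~\ref{lem:inv} and \eqref{eq:Gsym}, $w$ identifies the part of $\Sigma$ where $\im z<0$ with the open fourth quadrant, and $\eta=G_\nu(w)$ there. Glue $\Sigma$ to $\C^-$ along this part. Glue its mirror image under $(\theta,w,\eta)\mapsto(-\bar\theta,-\bar w,-\bar\eta)$ along the third quadrant. The result is a continuation of $\nu$.

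\medskip\noindent\textbf{Claim:} \emph{an escaping sequence with $\im\eta_n\ge\delta>0$ satisfies $w_n\to0$.}

Otherwise a subsequence has $w_n\to w_*\ne0$. If $w_*=\infty$, then $\eta_n\to0$. This is clear on the first sheet, and on $\Sigma$ it follows from $\theta=O(z)$, $r(z)=O(z^{-p})$ and $p>2$.

Let $w_*$ be finite. If the sequence lies on the first sheet, then $w_*$ is real. So by symmetry we may assume in all cases that $\theta_n\in\Sigma$, that $\theta_n\to\theta_*\in\C$, and that $z_n\to z_*\neq 0$ with $0\le\arg z_*\le\pi/p$.

If $\arg z_*<\pi/p$, then $\theta_*\in\partial D$ because the sequence escapes. As $z_*$ is not purely imaginary, $\theta_*$ is real. Hence $z_*>0$ and $\lim\eta_n$ is real, a contradiction.

If $\arg z_*=\pi/p$, then $w_*<0$. By \eqref{eq:Gsym},
\[
 \eta_n=G_\nu(w_n)+\frac{\theta_nz_n-z_nG_\mu(z_n)}{pw_n}.
\]
The first term lies in $\C^-$. The numerator converges, and it lies in $\C^+$ because $z_n^2\in\C^+$ and $zG_\mu(z)=\int z^2(z^2-x^2)^{-1}d\mu(x)$. Thus $\limsup\im\eta_n\le0$. This contradiction proves the claim.

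\medskip\noindent\textbf{The degree.}
Let $w\to0$. On the first sheet, \eqref{eq:Gsym} and \eqref{eq:beta} give
\begin{equation}\label{eq:first}
 \eta=(B+o(1))\,w^{1/p-1},\qquad B=\beta+iy_0/p .
\end{equation}
On the part of $\Sigma$ which belongs to the second sheet,
\[
 \eta=(\beta+\theta/p+o(1))\,z^{1-p},
\]
where $\theta\in D$ is bounded and $0\le\arg z<\pi/p$. In both cases $\eta\to\infty$, so the claim implies (C1). In the second case $-\pi<\arg\eta<\pi/2$ for small $w$. By the claim and by symmetry, all solutions of $\eta=iT$ with large $T$ therefore lie on the first sheet, and they tend to $0$.

The function $B\omega^{1/p-1}$ is injective on $\overline{\C^-}\setminus\{0\}$. By \eqref{eq:first} and the symmetry of $\nu$, it maps the negative imaginary axis onto the positive one. So it takes the value $i$ at exactly one point $\omega_0$, which lies in $\C^-$. By \eqref{eq:first}, the rescaled solutions $\omega=T^{p/(p-1)}w$ tend to $\omega_0$. Hurwitz's theorem, applied to $T^{-1}G_\nu(T^{-p/(p-1)}\omega)-i$, shows that there is only one solution for large $T$. Thus (C2) holds, and Lemma~\ref{lem:crit} applies.
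\end{proof}

The threshold $2$ for the signed powers is sharp.

\begin{prop}
If $X$ is a standard semicircular variable and $1<p<2$, then $\sgn(X)|X|^p$ is not FID.
\end{prop}

\begin{proof}
Here $z=\theta+1/\theta$, and the functions \eqref{eq:etasym} are real analytic for $\theta>0$. We show that $d\eta/d\theta>0$. For $\theta<1$ this is clear from $\eta=G_\nu(w)$. At $\theta=1$ the derivative equals $2^{1-p}/p$.

For $\theta>1$ we have $\theta=z-G_\mu(z)$. With $q=x^2/z^2$ this gives
\[
 w\eta=\frac{z^2}p+\int\Bigl(\frac1{1-q^p}-\frac2{p(1-q)}\Bigr)d\mu(x),
\]
and therefore
\[
 w^2\frac{d\eta}{dw}=\frac{2-p}{p^2}z^2+\int\Bigl(\frac{4q}{p^2(1-q)^2}-\frac{2q^p}{(1-q^p)^2}+\frac2{p(1-q)}-\frac1{1-q^p}\Bigr)d\mu(x).
\]
This is positive, because $q^{-p/2}-q^{p/2}\ge p(q^{-1/2}-q^{1/2})$ and $q^p\le q$.

Since $\eta\sim z^{2-p}/p$ as $\theta\to\infty$, the map $\theta\mapsto\eta$ is an analytic diffeomorphism of $(0,\infty)$. So the odd function $R_\nu$ continues analytically along all of $\R$ with real values. If it were a Pick function, it would be affine and $\nu$ would be semicircular. But the density of $\nu$ is unbounded.
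\end{proof}

\section{Operator model for multilinear polynomials}\label{sec:model}

A polynomial in $d\ge2$ variables is \emph{multilinear} if it has the form
\[
 P=\sum_{\gamma\in\mathfrak S_d}c_\gamma X_{\gamma(1)}X_{\gamma(2)}\dotsm X_{\gamma(d)} .
\]
For symmetric variables, a parity argument extends the Fock space model of \cite{ELPS} to these polynomials. The closest earlier result is that of Kitagawa, Popa and Zhong \cite{KPZ} on homogeneous polynomials in $R$-diagonal elements, which also uses a Fock space model.

\begin{theo}\label{thm:multi}
Let $P$ be self-adjoint and multilinear, and let $X_1,\dots,X_d$ be free, symmetric and FID. Then $P(X_1^{n_1},\dots,X_d^{n_d})^n$ is FID for all odd positive integers $n_1,\dots,n_d$ and all positive integers $n$.
\end{theo}

\begin{proof}
Replacing $X_1$ by $-X_1$ shows that $P(X_1,\dots,X_d)$ is symmetric. By Theorem~\ref{thm:sym}, applied twice, we may thus assume $n=n_1=\dots=n_d=1$. By approximation in moments we may also assume that $\kappa_m(X_i)=\int t^m\,d\sigma_i(t)$, with finite symmetric compactly supported measures $\sigma_i$.

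\medskip\noindent\textbf{The cumulants.}
Let $\pi_0$ be the partition of $\{1,\dots,md\}$ into $m$ intervals of length $d$. By the formula for products as arguments \cite[Theorem~11.12]{NS}, the joint cumulant of $m$ monomials of $P$ is the sum of $\kappa_\pi$ over the noncrossing partitions $\pi$ with $\pi\vee\pi_0=\hat1$. Only those $\pi$ contribute in which every block has even size and involves a single variable.

For such $\pi$, the condition $\pi\vee\pi_0=\hat1$ holds if and only if
\begin{equation}\label{eq:link}
 \text{$jd$ and $jd+1$ lie in the same block for all $j$, modulo $md$.}
\end{equation}
Sufficiency is clear. Conversely, let $I$ be the cyclic interval strictly between $jd$ and the next element of its block. It is a union of blocks of $\pi$, so every variable occurs in it an even number of times. It consists of some complete monomials followed by a proper prefix of the next one. If this prefix were nonempty, the numbers of occurrences of two variables would differ by one. Hence $I$ is a union of blocks of $\pi_0$ as well, and it must be empty.

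\medskip\noindent\textbf{The operator.}
Let $H=\bigoplus_iL^2(\sigma_i)$. Let $\xi\in H$ be the sum of the constant functions $1$, and let $e_i\in L^2(\sigma_i)$ be the function $t$. On $\bigoplus_{j\ge1}H^{\otimes j}$ put $A_i^*v=e_i\otimes v$, with adjoint $A_i$. Let $B_i$ act on the first tensor factor by projecting onto $L^2(\sigma_i)$ and multiplying by $t$. With $M_i=A_i+B_i+A_i^*$, the operator
\[
 V=\sum_\gamma c_\gamma\,(A^*_{\gamma(1)}+B_{\gamma(1)})\,M_{\gamma(2)}\dotsm M_{\gamma(d-1)}\,(A_{\gamma(d)}+B_{\gamma(d)})
\]
is bounded and self-adjoint.

Expand $\langle V^m\xi,\xi\rangle$ into words. Since $A_i\xi=0$, a contributing word begins and ends with a letter $B$. Matching each $A$ with an $A^*$ to its right, such a word encodes a noncrossing partition $\pi$ without singletons. Its unique outer block reads $B_i\dotsm B_i$, and each inner block reads $A_jB_j\dotsm B_jA_j^*$. Every such partition arises once, and the value of its word is $\kappa_\pi$.

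Two adjacent letters belong to the same block exactly when the first is not an $A^*$ and the second is not an $A$. The words occurring in $V^m$ thus correspond to the partitions satisfying \eqref{eq:link}. Hence $\kappa_m(P)=\langle V^m\xi,\xi\rangle$, and this sequence is conditionally positive definite.
\end{proof}

\begin{cor}
Let $L=\sum_{j<l}\beta_{j,l}\,i[X_j,X_l]$ with real coefficients. Then every power $L^n$ preserves free infinite divisibility. So does $P(L_1^{n_1},\dots,L_d^{n_d})^n$, where $P$ and the exponents are as in Theorem~\ref{thm:multi} and $L_1,\dots,L_d$ are such sums in disjoint sets of variables.
\end{cor}

\begin{proof}
In free FID variables, $L$ is symmetric and FID by \cite[Theorem~4.4]{EL}. Apply Theorems~\ref{thm:sym} and~\ref{thm:multi}.
\end{proof}

\section{Characterization of functions preserving free regularity}\label{sec:char}

\begin{theo}\label{thm:main}
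Let $f:[0,\infty)\to\R$ be continuous, nonconstant, and differentiable on $(0,\infty)$. The following are equivalent.
\begin{enumerate}
\item[$(i)$] $f(X)$ is FID for every free regular $X$.
\item[$(ii)$] $f(c+Z)$ is FID for every $c\ge0$ and every free Poisson variable $Z$.
\item[$(iii)$] One of the functions $f-f(0)$ and $f(0)-f$ is admissible.
\end{enumerate}
Moreover, $f$ preserves free regularity if and only if $f(0)\ge0$ and $f-f(0)$ is admissible.
\end{theo}

\begin{proof}
Theorem~\ref{thm:suff} gives $(iii)\Rightarrow(i)$, and $(i)\Rightarrow(ii)$ is trivial. Assume $(ii)$ and normalize $f(0)=0$.

\medskip\noindent\textbf{Claim 1:} \emph{$f$ or $-f$ is nondecreasing and convex.}

Let $0\le a<b$, and let $Z$ be free Poisson of rate $\varepsilon<1$ and jump $1$. Its law is $(1-\varepsilon)\delta_0+\varepsilon\beta_\varepsilon$, where $\beta_\varepsilon$ has mean $1$, variance $\varepsilon$ and support $[(1-\sqrt\varepsilon)^2,(1+\sqrt\varepsilon)^2]$.

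Put $g(x)=f(a+(b-a)x)-f(a)$, and let $m$ and $v$ be the mean and variance of $g$ under $\beta_\varepsilon$. The FID variable $g(Z)$ has an atom of mass at least $1-\varepsilon$ at $0$. Lemma~\ref{lem:reg}(a) gives
\[
 \varepsilon^2m^2\le\varepsilon\bigl(\varepsilon(v+m^2)-\varepsilon^2m^2\bigr),
\]
that is, $m^2\le v/\varepsilon$. Letting $\varepsilon\to0$ we obtain
\begin{equation}\label{eq:slope}
 |f(b)-f(a)|\le|b-a|\,|f'(b)| .
\end{equation}

In particular, if $f'(b)=0$ then $f$ vanishes on $[0,b]$. So there is $b_0\ge0$ such that $f=0$ on $[0,b_0]$ and $f'\ne0$ on $(b_0,\infty)$. By Darboux's theorem $f'$ has constant sign there, and from now on we assume that it is positive. By \eqref{eq:slope} the quotient $(f(b)-f(a))/(b-a)$ is nondecreasing in $b$. Thus $f$ is convex, and being differentiable it is $C^1$ on $(0,\infty)$.

\medskip\noindent\textbf{Claim 2:} \emph{$f$ is analytic on $(b_0,\infty)$.}

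Let $x_0>b_0$ and $X=x_0+\delta(Z-3)$, where $Z$ is free Poisson of rate and jump $1$. For small $\delta>0$, the law of $f(X)$ is FID and has a positive continuous density near $f(x_0)$. Its cumulants satisfy $(f(x_0)-\kappa_1)^2/\kappa_2\to4$ as $\delta\to0$. By Lemma~\ref{lem:reg}(b) this density is analytic at $f(x_0)$. Near $x_0$, the function $f$ is the distribution function of $X$ followed by the inverse distribution function of $f(X)$. This proves the claim.

It follows that $h(x)=xf'(x)$ is an increasing analytic diffeomorphism from $(b_0,\infty)$ onto $(0,\infty)$. Put $k=h^{-1}$ and $\ell=f\circ k$, so that \eqref{eq:kl} holds. For $s>0$ with $1/s>b_0$ put
\[
 \zeta_s(x)=\frac{sx-1}{h(x)}=\frac{s-1/x}{f'(x)} .
\]
By convexity, $\zeta_s$ has positive derivative on $(b_0,1/s]$. It maps this interval onto $(-\infty,0]$.

\medskip\noindent\textbf{Claim 3:} \emph{$W_s=f\circ\zeta_s^{-1}$ extends to a Pick function.}

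Let $\mu_\lambda$ be the free Poisson law of rate $\lambda$ and jump $1/(s\lambda)$, and let $\nu_\lambda=f_*\mu_\lambda$. As $\lambda\to\infty$, the support of $\mu_\lambda$ shrinks to $1/s$. Choose a closed disc $\Delta$ about $1/s$ on which $f$ is holomorphic and $|\arg f'|<\pi/8$. For large $\lambda$ the functions
\[
 r_\lambda(z)=\int\Bigl(\frac1{f(z)-f(x)}-\frac1{f'(z)(z-x)}\Bigr)d\mu_\lambda(x)
\]
are holomorphic and uniformly bounded on $\Delta$. Put
\[
 z_\lambda(\theta)=K_{\mu_\lambda}(\lambda\theta)=\frac1{s-\theta}+\frac1{\lambda\theta},\qquad
 \eta_\lambda(\theta)=\frac{\theta}{f'(z_\lambda)}+\frac{r_\lambda(z_\lambda)}\lambda .
\]
Fix $C$ large and $\delta$ small. Then for all large $\lambda$ we have $z_\lambda\in\Delta$ and $\eta_\lambda\in\C^+$ on the connected set
\[
 \Gamma_\lambda=\bigl\{\theta:\ C/\lambda<|\theta|<\delta,\ \pi/4<\arg\theta<3\pi/4\bigr\}.
\]

Near $\theta=2iC/\lambda$, both $z_\lambda$ and $f(z_\lambda)$ lie in $\C^-$. There $\lambda\theta=G_{\mu_\lambda}(z_\lambda)$ by Lemma~\ref{lem:inv}, and so $\lambda\eta_\lambda=G_{\nu_\lambda}(f(z_\lambda))$. Since $\nu_\lambda$ is FID, it follows that
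\[
 R_{\nu_\lambda}(\lambda\eta_\lambda)+\frac1{\lambda\eta_\lambda}=f(z_\lambda).
\]
By the identity theorem this holds on all of $\Gamma_\lambda$.

The Pick functions $R_{\nu_\lambda}(\lambda\,\cdot\,)$ form a normal family, and the last identity excludes the limit $\infty$. A subsequence therefore converges to a Pick function $W$. It satisfies $W(\zeta_s(z))=f(z)$ for $z=1/(s-\theta)$, whenever $0<|\theta|<\delta$ and $\pi/4<\arg\theta<3\pi/4$. As $\zeta_s'>0$, this identity propagates along the upper side of $(b_0,1/s]$. Thus $W$ is the required extension.

\medskip\noindent\textbf{Claim 4:} \emph{$\ell$ is operator monotone, $b_0=0$, and $\log k$ extends holomorphically to $\C\setminus(-\infty,0]$ with $\im\log k<\pi$ on $\C^+$.}

By Claim 3 the functions $W_s(-1/u)$ are operator monotone on $(0,\infty)$. As $s\to0$ we have $\zeta_s\to-1/h$, so they converge pointwise to $\ell$. Hence $\ell$ has a representation \eqref{eq:CBF}.

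Convexity gives $f(x)\le xf'(x)$, that is, $\ell(u)\le u$. Therefore $\alpha_0=0$ and
\[
 0<\ell'(0+)=\alpha+\rho((0,\infty))\le1 .
\]
By \eqref{eq:kl} we have $(\log k)'=\ell'(u)/u$. This gives the extension of $\log k$, and it shows that $b_0=k(0+)=0$. Integrating, we find for $u\in\C^+$
\[
 \im\log k(u)=\alpha\arg u+\int\Bigl(\arg u-\arg(u+t)+\im\frac t{u+t}\Bigr)d\rho(t)\le\arg u<\pi .
\]

\medskip\noindent\textbf{Claim 5:} \emph{$\im\log k>0$ on $\C^+$.}

Now $W_s$ is defined for all $s>0$. By the implicit function theorem, $W_s(\eta)$ is jointly holomorphic near each point $(s_0,0)$, and $W_s(0)=f(1/s)$. By Lemma~\ref{lem:sep} it is real analytic on all of $(0,\infty)\times\C^+$. Consider the open set
\[
 \Omega=\Bigl\{(s,u)\in(0,\infty)\times\C^+:\ \frac{sk(u)-1}u\in\C^+\Bigr\}.
\]
The fraction is affine in $s$ and lies in $\C^+$ at $s=0$. So each fibre of $\Omega$ is an interval $0<s<s(u)$, where $s(u)$ is locally bounded away from $0$. Hence $\Omega$ is connected. The identity
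\begin{equation}\label{eq:prop}
 W_s\Bigl(\frac{sk(u)-1}u\Bigr)=\ell(u)
\end{equation}
holds by definition for $(s,u)$ near $(1,h(1))$. Both sides are real analytic, so it holds throughout $\Omega$.

Suppose that $k(u_0)=x>0$ for some $u_0\in\C^+$. Then $(s,u_0)\in\Omega$ for $0<s<1/x$. Letting $s\to1/x$ in \eqref{eq:prop}, we get $\ell(u_0)=f(x)\in\R$, contrary to (M1). Thus $\im\log k$ has no zero in $\C^+$. It is positive just above the positive axis, so the claim follows.

\medskip
By Claims 4 and 5, both $\ell$ and $k$ are operator monotone. This proves $(iii)$.

For the last assertion, a function which preserves free regularity is nonnegative, because nonnegative constants are free regular. Admissible functions are convex and hence unbounded, so only the first alternative in $(iii)$ is possible. The converse follows from Theorem~\ref{thm:suff}.
\end{proof}

\begin{cor}\label{cor:Q}
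Let $q$ be a nonconstant real polynomial and let $Q_N$ be given by \eqref{eq:Q}. Then $q(Q_N)$ preserves free infinite divisibility for every $N$ if and only if $q-q(0)$ or $q(0)-q$ is admissible.
\end{cor}

\begin{proof}
In free FID variables, $Q_N$ is a free sum of squares of symmetric FID variables. It is therefore free regular, and the condition is sufficient.

For the converse it is enough, by Theorem~\ref{thm:main}, to show that every shifted free Poisson law is a weak limit of laws of the $Q_N$. Let $X$ be free Poisson of rate $\varepsilon$ and jump $\sqrt t$, and let $Y$ be standard semicircular and free from $X$.

In the $m$-th moment of $-[X,Y]^2$, the terms of first order in $\varepsilon$ have all letters $X$ in one block. The letters $Y$ must then be paired within the cyclic gaps of this block, which leaves only the words $(XYYX)^m$ and $(YXXY)^m$. Hence
\[
 \kappa_m(-[X,Y]^2)=2\varepsilon t^m+O(\varepsilon^2).
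\]
Take $N$ free copies with $\varepsilon=\lambda/(2N)$. Then $Q_N$ converges in law to the free Poisson law of rate $\lambda$ and jump $t$. Nonnegative constants are limits of free Poisson laws, and the set of limit laws is closed under free convolution.
\end{proof}

\begin{Rem}
We conclude with some examples and counterexamples.
\begin{enumerate}
\item[1.] For $f(x)=e^x-1$, the function $k$ is the principal branch of the Lambert function, which maps $\C^+$ into itself. By (M1), $\ell(u)=u/k(u)-1$ is a Pick function too. So $e^X$ is free regular whenever $X$ is.

\item[2.] The cubic $f(x)=x+ax^2+bx^3$ is admissible if and only if $a\ge0$ and $0\le9b\le4a^2$.

Indeed, convexity forces $a,b\ge0$. If $9b>4a^2$, then $h'(x)=1+4ax+9bx^2$ is positive on $\R$. In that case $k$ is real analytic on $\R$ without being affine, so it is not a Pick function.

Conversely, let $a>0$ and $0\le9b\le4a^2$. The zeros of $h'$ are real, and the largest one satisfies $x_*\ge-1/(2a)$. The set
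\[
 U=\{x+iy:\ x>x_*,\ y>0,\ 3by^2<h'(x)\}
\]
is a component of $h^{-1}(\C^+)$ without critical points, so $k$ maps $\C^+$ onto $U$. On $U$ we have
\[
 \im f(x+iy)=y\bigl(f'(x)-by^2\bigr)\ge\tfrac23y(1+ax)>0 ,
\]
so $\ell$ is a Pick function as well. Together with Corollary~\ref{cor:Q}, this gives the example stated in the introduction. In particular $x$ and $x^3$ preserve free regularity, but their sum does not.

\item[3.] If a differentiable function $f:\R\to\R$ maps all FID laws to FID laws, then \eqref{eq:slope} holds for all real $a\ne b$. The argument of Claim 1 shows that $f$ is both convex and concave, hence affine.
\end{enumerate}
\end{Rem}

\end{document}
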